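\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Non-algebraic powers in modulation spaces]
{The regularity threshold for Schr\"odinger equations with non-algebraic powers in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{modulation spaces, nonlinear operations, nonlinear Schr\"odinger equations}
\subjclass[2020]{42B35, 35Q55}

\begin{abstract}
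We ask when the Schr\"odinger equation with nonlinearity $|u|^\alpha u$, $\alpha\notin2\N$, is locally well-posed in the modulation space $M^{p,1}_s(\R^n)$, $0\le s<1$, and find the exact answer for a wide range of $p$ and $\alpha$. For $p=2$, $n\ge3$ and $\alpha>(n-1)/2$ the condition is $s\ge(n-2)/(2\alpha)$, which is strictly less than a composition estimate requires. For $p=\infty$ it is $s\ge n/\alpha$. For $n\ge3$ and every $p$, only even powers give well-posedness in $M^{p,1}_0(\R^n)$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=\pm F(u),\qquad u(0)=u_0,\qquad F(z)=|z|^\alpha z,
\end{equation}
on $\R^n$, where $\alpha>0$. If $u_0$ lies in a modulation space, does the solution stay there? The free propagator preserves every $M^{p,q}_s$ (see \cite{BGOR,WZG}), so the question is about the nonlinear operation $u\mapsto F(u)$.

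By a solution we mean a bounded function satisfying Duhamel's formula. We call \eqref{NLS} \emph{locally well-posed} in $M^{p,1}_s$ if each datum has a neighbourhood on which, for some $T>0$, there is a continuous solution map into $C([0,T];M^{p,1}_s)$, with uniqueness in an auxiliary class, and if these solutions belong to $C([0,T];L^2)$ whenever the datum is in $L^2$. For $p\le2$ the last requirement is automatic, and uniqueness holds in all of $C([0,T];M^{p,1}_s)$, because $M^{p,1}_s\subset L^2\cap L^\infty$ for $s\ge0$.

When $F$ is a polynomial in $z$ and $\bar z$, the algebra property of $M^{p,1}_s$ settles the matter.

\begin{theoremA}[\cite{BO,WZG}]
Let $\alpha\in2\N$, $1\le p\le\infty$ and $s\ge0$. Then \eqref{NLS} is locally well-posed in $M^{p,1}_s(\R^n)$.
\end{theoremA}

Ruzhansky--Sugimoto--Wang \cite[Question 7.1]{RSW} asked whether the underlying estimate
\begin{equation}\label{comp}
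\|F(f)\|_{M^{p,1}_s}\lesssim\|f\|_{M^{p,1}_s}^{\alpha+1}
\end{equation}
holds for $s=0$ and other powers. Bhimani--Ratnakumar \cite{BR} deduced from the theorem of Helson--Kahane--Katznelson--Rudin \cite{HKKR} that it does not, and pointed out that \eqref{NLS} therefore needs a different approach. With a weight, non-analytic functions do operate. This was studied by Leblanc \cite{Le} for weighted Fourier algebras, and by Sugimoto--Tomita--Wang \cite{STW}, Reich--Sickel \cite{RS} and Kato--Sugimoto--Tomita \cite{KST} for modulation spaces. The last paper, which is our starting point, treats smooth functions on $M^{p,q}_s$ with $q\ge4/3$ and $s>n/q'$. Solutions for general powers with data in other modulation spaces have been constructed as well (see, e.g., \cite{BDS}). These results do not decide for which $s$ the equation is well-posed in $M^{p,1}_s$.

We show that this is governed by the exponent
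\[
\kappa=\max\Big\{\frac n2-1,\ n-\frac{n(\alpha+1)}p\Big\}.
\]

\begin{theorem}\label{main}
Let $\alpha>1$, $\alpha\notin2\N$ and $0\le s<1$. Assume one of the following:
\begin{enumerate}
\item[(i)] $1\le p\le2$ and $\alpha>n/2-1/p'$;
\item[(ii)] $2<p<\alpha+1$ and $\alpha\ge\max\{3,n/2\}$;
\item[(iii)] $2\alpha+2\le p\le\infty$.
\end{enumerate}
If $(n,s)=(2,0)$, assume also that $p\le2$ and $p<\alpha$. Then \eqref{NLS} is locally well-posed in $M^{p,1}_s(\R^n)$ if and only if $\alpha s\ge\kappa$. In the further case
\begin{enumerate}
\item[(iv)] $\alpha+1\le p<2\alpha+2$, $n\le2$ and $\alpha\ge3$,
\end{enumerate}
it is locally well-posed if $\alpha s>\kappa$, and is not if $\alpha s<\kappa$.
\end{theorem}

For example, the mass-critical equation in three dimensions ($\alpha=4/3$) is well-posed in $M^{2,1}_s$, $0\le s<1$, exactly when $s\ge3/8$. The estimate \eqref{comp} fails whenever $\alpha s<n/2$ (Remark \ref{static}). Thus in cases (i) and (ii) the equation is well-posed in spaces on which its nonlinearity is not a bounded operation.

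The negative half of Theorem \ref{main} is contained in the next result, which has no restriction on $p$ or on the size of $\alpha$.

\begin{theorem}\label{ill}
Let $\alpha>0$, $\alpha\notin2\N$ and $1\le p,q\le\infty$. Let $s>n/q'$ or $(q,s)=(1,0)$, and assume that $\alpha s<\kappa-n/q'$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $u_0\in C_0^\infty(\R^n)$ with $\|u_0\|_{M^{p,q}_s}<\varepsilon$ such that no solution $u\in C([0,\varepsilon];L^2)$ of \eqref{NLS} satisfies $\sup_{0\le t\le\varepsilon}\|u(t)\|_{M^{p,q}_s}\le1/\varepsilon$.
\item If $p\le2$, then for all $u_0$ in a dense $G_\delta$ subset of $M^{p,q}_s$ there is no solution bounded in $M^{p,q}_s$ on any interval $[0,T]$, $T>0$.
\end{enumerate}
\end{theorem}

Together with Theorem A, this shows that for $n\ge3$ and every $p$, the problem \eqref{NLS} is well-posed in $M^{p,1}_0$ if and only if $\alpha\in2\N$. In contrast, it is well-posed in $M^{2,1}_0(\R^2)$ for all $\alpha>2$. In $M^{2,1}_0(\R)$ it is well-posed for $\alpha>1$ and ill-posed for $\alpha<1$.

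We prove no positive result outside (i)--(iv). In particular, the sharpness of $\kappa$ for $n\ge3$ and $\alpha+1\le p<2\alpha+2$ remains open. Nor do we look for the largest admissible $s$, which for Sobolev spaces is the subject of Pineau--Taylor \cite{PT}.

The main point in the proof of Theorem \ref{ill} is that the fundamental solution of the free equation is, on a small space-time region, nearly a product of boundedly many free waves and conjugate waves of small Wiener norm. Since $F$ has nonzero Taylor coefficients of arbitrarily high order, it generates this fully resonant product. For the positive result we localize by the short-time Fourier transform, as in \cite{KST}. We then show that $F$ can spread frequencies over a ball of radius $M$ only where waves of different velocities meet, and such encounters are short. This is the transversality behind Bourgain's bilinear estimate \cite{Bou}.

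Section \ref{sec2} introduces the function spaces. Section \ref{sec3} contains a composition estimate on the torus. Theorems \ref{ill} and \ref{main} are proved in Sections \ref{sec4} and \ref{sec5}, respectively. The linear estimates are verified in Appendix A.

\section{Preliminaries}\label{sec2}

\subsection{Basic notations}
We write $\jb x=(1+|x|^2)^{1/2}$ and $\mathcal Ff(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $p'$ is the exponent conjugate to $p$. On $\T^n=(\R/2\pi\Z)^n$, the symbol $\widehat f(l)$ stands for a Fourier coefficient. Outside Section \ref{sec4}, the letters $K,L,M,N$ range over $1,2,4,\dots$. A \emph{weight} is a positive summable sequence on $\Z^n$, regarded as a measure. We put
\[
\|f\|_{W^p}=\Big\|\sup_{j+[0,1]^n}|f|\Big\|_{\ell^p(\Z^n_j)} .
\]
This norm dominates those of $L^p$ and $L^\infty$.

\subsection{Modulation spaces}
Fix $\varphi\in C_0^\infty((-1,1)^n)$ with $\sum_{l\in\Z^n}\varphi(\cdot-l)=1$, and let $\Box_l=\varphi(D-l)$. Feichtinger's modulation spaces \cite{Fe} are defined by
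\[
\|f\|_{M^{p,q}_s}=\big\|\jb l^s\|\Box_lf\|_{L^p}\big\|_{\ell^q}.
\]
We use the following standard facts (see \cite{RSW}). If $s>n/q'$ or $(q,s)=(1,0)$, then $M^{p,1}_s\hookrightarrow M^{p,q}_s\hookrightarrow L^p\cap L^\infty$. The $L^2$ pairing is bounded on $M^{p,q}_s\times M^{p',q'}_{-s}$. The operators $e^{it\Delta}$, $|t|\le2$, are uniformly bounded on each $M^{p,q}_s$. Moreover, for $\chi\in C_0^\infty$, $s\ge0$ and $R\ge1$,
\begin{equation}\label{packet}
\|e^{i\xi\cdot x}\chi(x/R)\|_{M^{p,1}_s}\lesssim R^{n/p}\jb\xi^s ,
\end{equation}
since the norm of $\chi(\cdot/R)$ is controlled by finitely many of its derivatives in $L^p$. For real $\chi\in C_0^\infty$ we write $V_\chi f(y,l)=\int e^{-il\cdot x}\chi(x-y)f(x)\,dx$.

\subsection{Spaces adapted to the flow}
Let $0<T\le1$. Frequency $l$ travels with velocity $2l$, so we set $u_l^*(x)=\sup_{0\le t\le T}|\Box_lu(t,x+2lt)|$ and
\[
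\|u\|_{X_s}=\sum_l\jb l^s\|u_l^*\|_{L^p},\qquad
\|G\|_Y=\sum_l\Big\|\int_0^T|\Box_lG(t,x+2lt)|\,dt\Big\|_{L^p_x}.
\]
The Banach space $X_s$ consists of all $u\in C([0,T];M^{p,1}_s)$ of finite norm. Below, $\iint$ denotes integration in $(t,y)\in[0,T]\times\R^n$.

\begin{lemma}\label{linear}
Let $u\in X_0$, and let $G$ be bounded and continuous. The following hold uniformly in $T$.
\begin{enumerate}
\item $\|e^{it\Delta}f\|_{X_0}\le C_0\|f\|_{M^{p,1}_0}$ and $\|\int_0^te^{i(t-t')\Delta}G(t')\,dt'\|_{X_0}\le C_0\|G\|_Y$.
\item For real $\chi\in C_0^\infty$ we have $|V_\chi[u(t)](y,l)|\le g_l(y-2lt)$, where $g_l>0$ unless $u=0$, and
\[
\|g_l\|_{W^p}\lesssim\sum_k\jb{k-l}^{-n-2}\|u_k^*\|_{L^p}.
\]
\item If $\chi\in C_0^\infty((-1,1)^n)$ is real and $\int\chi^2=1$, then
\[
\|G\|_Y\lesssim\sup\sum_l\iint|V_\chi[G(t)](y,l)|\,\psi_l(y-2lt),
\]
where the supremum is over all families with $0\le\psi_l\le1$ and $\|\psi_l\|_{L^{p'}}\le1$.
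\end{enumerate}
\end{lemma}

\section{Nonlinear operations on the torus}\label{sec3}

In the norm of $M^{p,1}_s$ the sum over frequencies is taken last. A bound for the local Wiener norm at each point is therefore not enough, and we need one weight which describes the local spectra at all points. For this we use the norms of Beurling \cite{Be}. Fix $1\le r\le\infty$ and put
\[
\|f\|_\mu=\|\widehat f/\mu\|_{L^r(\mu)}
\]
for a weight $\mu$ and a function $f$ on $\T^n$. Then
\begin{equation}\label{beurling}
\begin{gathered}
\sum_l|\widehat f(l)v_l|\le\|f\|_\mu\|v\|_{L^{r'}(\mu)},\qquad
\|fg\|_{\mu*\mu'}\le\|f\|_\mu\|g\|_{\mu'},\\
\|f\|_\mu\le A^{1/r'}\|f\|_{\mu'}\quad\text{if }\mu'\le A\mu .
\end{gathered}
\end{equation}
The product estimate follows from Jensen's inequality, because $\widehat{fg}(l)/(\mu*\mu')(l)$ is the average of $(\widehat f/\mu)(j)\,(\widehat g/\mu')(l-j)$ with respect to $\mu(j)\mu'(l-j)$.

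Let $\beta_M(l)=M^{-n}\jb{l/M}^{-n-1}$ and $\gamma=n\max\{1/2,1/r'\}$. Parseval's identity gives
\begin{equation}\label{bernstein}
\|f\|_{\beta_M}\lesssim M^\gamma\sum_{k=0}^{n+1}M^{-k}\|\nabla^kf\|_{L^2(\T^n)} .
\end{equation}
Here one uses H\"older's inequality if $r\le2$, and $\ell^2\subset\ell^r$ if $r\ge2$. We say that $\mu$ is \emph{$M$-spread} if $\mu=\beta_M*\pi$ for some $\pi\ge0$ of mass $O(1)$. Translates of an $M$-spread weight are $M$-spread.

Throughout this section, $H:\C\to\C$ is smooth away from $0$ and positively homogeneous of degree $\alpha>1$. We fix $0<\delta<1/2$ and $0\le s<1$, with $s>0$ if $r=\infty$. We also fix a \emph{center} $c\in\Z^n$ and a number $\epsilon$, and assume that
\[
\text{either}\quad r\le2\ \text{ and }\ 0<\epsilon<1/2,\qquad\text{or}\quad c=0\ \text{ and }\ \epsilon=0 .
\]
No implicit constant depends on $c$. Put
\[
d_l=\min\{|l|,|l-c|\},\qquad A_L=\{l:L\le d_l<2L\},\qquad\theta(x)=\min\{x^{1-s-\delta},x^{\delta-s}\}.
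\]

\begin{proposition}\label{torus}
For every weight $\rho$ of mass $1$ there are $M$-spread weights $\mu_M$ with the following property. Suppose that $|\widehat U(l)|\le\jb l^{-s}\rho_l\phi_l$, where $0\le\phi_l\le1$. Let $\nu=\|\phi\|_{L^r(\rho)}$, let $\Psi_L$ be the $L^r$ norm of $\phi$ on $A_L$ with respect to $\rho/\rho(A_L)$, and set
\[
\omega_1=\nu,\qquad\omega_M=\min\Big\{\nu,\ \sum_L\theta(L/M)\rho(A_L)\Psi_L\Big\}\quad(M\ge2).
\]
Then for all $v_l\ge0$, uniformly in $\rho$,
\begin{equation}\label{local}
\sum_l|\widehat{H(U)}(l)|v_l\lesssim\sum_MM^{\gamma-s\alpha}\omega_M^{\alpha-\epsilon}\|v\|_{L^{r'}(\mu_M)} .
\end{equation}
\end{proposition}

Multiply $H$ by a smooth cutoff equal to $1$ on the unit disc. The Fourier transform of the product is a symbol of order $-2-\alpha$ on $\R^2$. Its Littlewood--Paley decomposition therefore gives $H=\sum_\lambda H_\lambda$ on the disc, where $\lambda=1,1/2,1/4,\dots$ and
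\begin{equation}\label{Hlam}
|\partial_z^{j_1}\partial_{\bar z}^{j_2}H_\lambda(z)|\le C^{j+1}\lambda^{\alpha-j}\jb{z/\lambda}^{-2},\qquad j=j_1+j_2 .
\end{equation}
We first treat a single $H_\lambda$. We cut $U$ at a frequency depending on $\lambda$ and expand in the high part, a device familiar from bounds for $e^{if}$ in weighted algebras (cf.\ \cite{Le,RS}). Here, however, a cluster of frequencies around $c$ is counted as low.

\begin{lemma}\label{single}
Let $\rho'$ be a weight of mass at most $C_1$, where $C_1\ge1$, and let $U^M$ have Fourier coefficients $\min\{1,d_l/M\}\widehat U(l)$. There is an $M$-spread weight $\mu$, independent of $U$ and $\lambda$, such that
\[
\|H_\lambda(U)\|_\mu\lesssim M^\gamma\lambda^\alpha(1+M^{-s}/\lambda)^\epsilon
\]
whenever $\sum_l\jb l^s|\widehat U(l)|\le1$ and $\|U^M\|_{\rho'}\le\lambda$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{single}]
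Write $U=P+e^{ic\cdot x}Q+R$, where $P$ collects the frequencies with $|l|=d_l\le M$ and $R$ those with $d_l>M$. The remaining frequencies satisfy $|l-c|=d_l\le M$ and $|l|\ge|c|/2$. Hence
\[
\|R\|_{\rho'}\le\lambda,\qquad|Q|\lesssim\jb c^{-s},\qquad|\nabla^kP|+|\nabla^kQ|\lesssim M^k\lambda\quad(k\ge1).
\]
Fix $j_1,j_2$, and put $B=C^j\lambda^{\alpha-j}$, $\Gamma(x)=1+|Q(x)|/\lambda$ and
\[
\Phi(x,\vartheta)=(\partial_z^{j_1}\partial_{\bar z}^{j_2}H_\lambda)\big(P(x)+e^{i\vartheta}Q(x)\big)=\sum_{m\in\Z}\Phi_m(x)e^{im\vartheta}.
\]
By \eqref{Hlam}, for $k\le n+1$ and $k'=0,1$,
\begin{equation}\label{Phi}
M^{-k}|\nabla_x^k\partial_\vartheta^{k'}\Phi|\lesssim B\,\Gamma^{k'}\jb{(P+e^{i\vartheta}Q)/\lambda}^{-2}.
\end{equation}
We claim that there is $\pi_0\ge0$ of mass $O(1)$, depending only on $c$, $M$ and $\epsilon$, such that
\begin{equation}\label{claim}
\|\Phi(x,c\cdot x)\|_{\beta_M*\pi_0}\lesssim BM^\gamma(1+M^{-s}/\lambda)^\epsilon .
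\end{equation}
If $c=0$, this follows from \eqref{bernstein} and \eqref{Phi} with $\pi_0=\mathbf 1_{\{0\}}$.

Let $c\ne0$ and $m_0=\max\{1,M/|c|\}$. Take $\zeta\in C_0^\infty((-1,1))$ equal to $1$ on $[-1/2,1/2]$, and let $\Phi^\flat=\sum_m\zeta(m/m_0)\Phi_me^{im\vartheta}$. If $|c|\ge M$, then $\Phi^\flat$ is independent of $\vartheta$. Otherwise each $\vartheta$-derivative of $\Phi^\flat$ costs a factor $O(M/|c|)$ in the supremum norm. In both cases the derivatives of $\Phi^\flat(x,c\cdot x)$ of order $k\le n+1$ are $O(BM^k)$, so that $\|\Phi^\flat(x,c\cdot x)\|_{\beta_M}\lesssim BM^\gamma$.

For each $x$ there is $\vartheta_0$ with $|P+e^{i\vartheta}Q|\ge|Q||\sin(\vartheta-\vartheta_0)|$. Thus the left side of \eqref{Phi} has $L^2_\vartheta$ norm $O(B\Gamma^{k'-1/2})$. Interpolating between $k'=0$ and $k'=1$, we get
\[
\sum_m|m|^{1+2\epsilon}M^{-2k}|\nabla^k\Phi_m(x)|^2\lesssim B^2\Gamma(x)^{2\epsilon}.
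\]
For $|m|\ge m_0/2$ put $\tau_m=m_0^{2\epsilon}|m|^{-1-2\epsilon}$, and let $\pi_1=\sum\tau_m\mathbf 1_{\{mc\}}$, which has mass $O(1)$. As $r\le2$, the $L^r$ norm is dominated by the $L^2$ norm. The Jensen argument for \eqref{beurling}, followed by \eqref{bernstein}, gives
\[
\|(\Phi-\Phi^\flat)(x,c\cdot x)\|_{\beta_M*\pi_1}^2
\lesssim M^n\sum_{|m|\ge m_0/2}\tau_m^{-1}\sum_{k=0}^{n+1}M^{-2k}\|\nabla^k\Phi_m\|_{L^2}^2
\lesssim M^nB^2\Big(\frac{\sup\Gamma}{m_0}\Big)^{2\epsilon}.
\]
Since $\jb c^{-s}/m_0\le M^{-s}$, we obtain \eqref{claim} with $\pi_0=\mathbf 1_{\{0\}}+\pi_1$.

Finally, let $\rho''(l)=\rho'(-l)$ and
\[
\mu=\beta_M*\pi_0*\sum_{j_1,j_2\ge0}(2C_1)^{-j_1-j_2}(\rho')^{*j_1}*(\rho'')^{*j_2}.
\]
Expand $H_\lambda(U)$ in its Taylor series about $P+e^{ic\cdot x}Q$, which converges by \eqref{Hlam}. By \eqref{beurling} and \eqref{claim}, the term containing $R^{j_1}\bar R^{j_2}$ has $\mu$-norm
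\[
\lesssim\frac{(2C_1C)^{j_1+j_2}}{j_1!\,j_2!}M^\gamma\lambda^\alpha(1+M^{-s}/\lambda)^\epsilon .
\]
Summation proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{torus}]
Dividing $U$ and $\phi$ by $\nu$, we may assume $\nu=1$ instead of $\phi_l\le1$. Indeed, undoing this normalization produces only the extra factor $\nu^\epsilon\le1$. Then $\sum_l\jb l^s|\widehat U(l)|\le1$. Define weights of mass $O(1)$ by
\[
\rho^M_l=\rho_l+\min\{L/M,M/L\}^\delta\frac{\rho_l}{\rho(A_L)}\quad(l\in A_L),\qquad\rho^M_l=\rho_l\quad(l=0,c).
\]
Let $\mu_M$ be given by Lemma \ref{single} with $\rho'=\rho^M$, and put $\sigma_M=\|U^M\|_{\rho^M}$.

Since $\rho^M\ge\rho$ and $\min\{1,d_l/M\}\le(\jb l/M)^s$, we have $\sigma_M\le\|U^M\|_\rho\le M^{-s}$. Also $\sigma_M\to0$, by dominated convergence in the case $s=0$. Using instead the second term of $\rho^M$ on each $A_L$, where $|l|\ge L$, we get $M^s\sigma_M\lesssim\sum_L\theta(L/M)\rho(A_L)\Psi_L$. Consequently $\sigma_{M/2}\lesssim M^{-s}\omega_M$ for $M\ge2$.

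For each $\lambda$, apply Lemma \ref{single} with the least $M$ for which $\sigma_M\le\lambda$. Every $\lambda$ assigned to a given $M$ satisfies $\lambda\lesssim M^{-s}\omega_M\le M^{-s}$. The sum of $\lambda^\alpha(1+M^{-s}/\lambda)^\epsilon$ over these $\lambda$ is thus $O(M^{-s\alpha}\omega_M^{\alpha-\epsilon})$. Now the first inequality in \eqref{beurling} yields \eqref{local}.
\end{proof}

\section{Proof of Theorem \ref{ill}}\label{sec4}

In this section $\Lambda$ is a large parameter, $S(t)=e^{it\Delta/\Lambda}$ and $Q=[1/4,3/4]^n$. The function
\[
\mathcal E(t,x)=\exp\Big(\frac{i\Lambda|x|^2}{4(1+t)}\Big)
\]
is the oscillating factor in the kernel of $S(1+t)$. Theorem \ref{ill} rests on the following factorization.

\begin{proposition}\label{factor}
Let $\epsilon,\eta>0$. There exist $d\in\N$, a sequence $\Lambda\to\infty$, times $t_\Lambda\to0$ with $t_\Lambda\ge\Lambda^{-\epsilon}$, and for each $\Lambda$ functions $Z_1^\pm,\dots,Z_d^\pm$ of the form $\sum_\xi c_\xi e^{i\xi\cdot x-it|\xi|^2/\Lambda}$, such that
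\begin{enumerate}
\item[(a)] $t_\Lambda\sum_\xi|c_\xi|\jb{\xi/\Lambda}^k\to0$ for each of these functions and every $k\ge0$;
\item[(b)] $|Z_\nu^\pm|\le2$ on $[0,t_\Lambda]\times\R^n$;
\item[(c)] $\int_Q\big|\prod_{\nu=1}^dZ_\nu^+\overline{Z_\nu^-}-\mathcal E\big|\,dx\le\eta$ for $0\le t\le t_\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{factor}]
Fix an even integer $D\ge2$ with $(D+2)/(D^2-1)<\epsilon$, and let $J=D^2/2$. For integers $K\to\infty$ put
\[
\Lambda=K^{2J-1},\qquad t_\Lambda=K^{-D-2}.
\]
Implicit constants may depend on $D$ and $\eta$, but not on $K$.

\noindent{\bf Step 1: splitting the phase.}
Let $x\in Q$ and $0\le t\le t_\Lambda$. Since $\Lambda t_\Lambda^{D-1}=K^{1-D}$, the phase of $\mathcal E$ equals $\frac\Lambda4|x|^2\sum_{j=0}^{D-2}(-t)^j+O(1/K)$. By Vandermonde's determinant, $x_k^2t^{m-2}$ is a linear combination of the powers $(x_k-vt)^m$, $v=0,\dots,m$. Up to $O(1/K)$, the phase is therefore a fixed linear combination of the functions
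\[
\Lambda y^m,\qquad y=x_k-vt\in(0,1),\quad1\le k\le n,\quad0\le v\le D,\quad2\le m\le D.
\]
For real $y$, let $b_j(y)\in\{0,\dots,K-1\}$ be the residue of $\lfloor K^jy\rfloor$ modulo $K$. For $y\in(0,1)$, the number $z=\sum_{j=1}^Jb_j(y)K^{-j}$ satisfies $0\le y-z<K^{-J}$. Hence
\[
\Lambda y^m=\Lambda(1-m)z^m+\Lambda mz^{m-1}y+O(1/K).
\]
Multiply out $z^m$ and $z^{m-1}$. Up to $O(1/K)$, the phase becomes a sum of $d$ terms, where $d$ depends only on $D$ and $n$. Each term has the form $A+By$ with $y=x_k-vt$, where the real numbers $A,B$ depend only on the digits $b_j(y)$ with $j$ in a set $\Sigma\subset\{1,\dots,J\}$, $1\le\#\Sigma\le D$. Since $b_jK^{-j}\le K^{1-j}\le1$, we have
\begin{equation}\label{slow}
|B|\lesssim\Lambda K^{1-j_*},\qquad j_*=\max\Sigma .
\end{equation}

\noindent{\bf Step 2: realizing one term by two waves.}
Take $\zeta\in C_0^\infty((0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\eta',1-\eta']$. For $\mathbf b=(b_j)\in\{0,\dots,K-1\}^\Sigma$, put
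\[
\chi_{\mathbf b}(y)=\prod_{j\in\Sigma}\ \sum_{l\in\Z}\zeta(K^jy-b_j-Kl).
\]
This function is supported where $y$ has the digits $\mathbf b$, so the supports are disjoint. Its $j$th factor has Fourier coefficients of modulus $K^{-1}|\widehat\zeta(2\pi l/K)|$ at the frequencies $2\pi K^{j-1}l$. Thus $\chi_{\mathbf b}=\sum_\xi c'_\xi e^{i\xi y}$, where
\begin{equation}\label{wiener}
\sum_\xi|c'_\xi|\jb{\xi/K^{j_*}}^{k'}\lesssim_{k'}1\qquad(k'\ge0).
\end{equation}
Let $f^\pm(y)=\sum_{\mathbf b}\chi_{\mathbf b}(y)e^{\pm i(A_{\mathbf b}+B_{\mathbf b}y)/2}$. By \eqref{slow} and $K^{2j_*}\le K\Lambda$,
\[
\big|e^{-it(\xi\pm B_{\mathbf b}/2)^2/\Lambda}-e^{-itB_{\mathbf b}^2/(4\Lambda)}\big|
\le t_\Lambda\frac{\xi^2+|\xi B_{\mathbf b}|}\Lambda\lesssim t_\Lambda K\jb{\xi/K^{j_*}}^2 .
\]
There are at most $K^D$ values of $\mathbf b$, and $t_\Lambda K^{D+1}=1/K$. So, with $S(t)$ acting in one variable,
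\[
S(t)f^\pm(y)=\sum_{\mathbf b}\chi_{\mathbf b}(y)e^{\pm i(A_{\mathbf b}+B_{\mathbf b}y)/2}e^{-itB_{\mathbf b}^2/(4\Lambda)}+O(1/K)
\]
uniformly on $[0,t_\Lambda]\times\R$. Apply a Galilean transformation and set
\[
Z^\pm(t,x)=e^{i\Lambda(vx_k/2-v^2t/4)}\,(S(t)f^\pm)(x_k-vt).
\]
These functions have the required form, and $|Z^\pm|\le1+O(1/K)$ gives (b). By \eqref{slow} and \eqref{wiener}, the sum in (a) is $O(K^D)$, which gives (a). In the product the dispersive factors cancel:
\[
Z^+\overline{Z^-}=e^{i(A+By)}\prod_{j\in\Sigma}\zeta(\{K^jy\})^2+O(1/K),\qquad y=x_k-vt,
\]
where $\{\cdot\}$ is the fractional part.

\noindent{\bf Step 3: the product.}
Multiplying over the $d$ terms, we obtain $\Xi\,\mathcal E+O(1/K)$ on $[0,t_\Lambda]\times Q$, where $0\le\Xi\le1$. We have $\Xi=1$ unless $\{K^j(x_k-vt)\}\notin[\eta',1-\eta']$ for some $j,k,v$. For each $t$, this happens on a subset of $Q$ of measure at most $2nJ(D+1)\eta'$. Choosing $\eta'$ small and then $K$ large, we get (c).
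\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ill}]
Take $\psi\in C_0^\infty$ supported in $Q$ with $\psi\ge0$ and $\int\psi=1$, and $\chi\in C_0^\infty$ equal to $1$ on $Q$. Apply Proposition \ref{factor} with $\eta=1/(2\|\psi\|_{L^\infty})$ and with $\epsilon$ so small that
\begin{equation}\label{eps}
2(2+\alpha)\epsilon<\kappa-n/q'-\alpha s .
\end{equation}
All constants below are independent of $\Lambda$, and $o(1)$ refers to $\Lambda\to\infty$, uniformly in $0\le t\le t_\Lambda$.

\noindent{\bf Step 1: a free wave with resonant nonlinearity.}
For $|w_\nu^\pm|=1$ and small $\sigma>0$, let $Z=1+\sigma\sum_\nu(w_\nu^+Z_\nu^++w_\nu^-Z_\nu^-)$. Expand $F(1+z)=(1+z)^{1+\alpha/2}(1+\bar z)^{\alpha/2}$ and average over the $w_\nu^\pm$. By (b),
\[
\int_{\T^{2d}}F(Z)\prod_\nu\overline{w_\nu^+}w_\nu^-\,dw
=(d!)^2\binom{1+\alpha/2}d\binom{\alpha/2}d\sigma^{2d}\prod_\nu Z_\nu^+\overline{Z_\nu^-}+O(\sigma^{2d+1}).
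\]
The coefficient is nonzero because $\alpha\notin2\N$. Fix $\sigma$ small. By (c), for each $\Lambda$ we can choose the $w_\nu^\pm$ so that
\begin{equation}\label{corr}
\Big|\int_0^{t_\Lambda}\jb{F(\chi Z),\psi\mathcal E}_{L^2}\,dt\Big|\gtrsim t_\Lambda .
\end{equation}
Put $U_0=\chi Z(0)\in C_0^\infty$. We have $S(t)[\chi e^{i\xi\cdot x}]=e^{i\xi\cdot x-it|\xi|^2/\Lambda}(S(t)\chi)(x-2t\xi/\Lambda)$, and the last factor differs from $\chi$ by $O(t_\Lambda\jb{\xi/\Lambda})$ in $L^2\cap L^\infty$. Hence (a) gives
\begin{equation}\label{free}
S(t)U_0=\chi Z(t)+o(1)\quad\text{in }L^2\cap L^\infty .
\end{equation}
Next let $\widehat g(\xi)=\psi(2\xi/\Lambda)$ and $V(t)=(4\pi i/\Lambda)^{n/2}S(1+t)g$. The formula for the kernel reads
\[
V(t,x)=(1+t)^{-n/2}\mathcal E(t,x)\,\mathcal F[\mathcal E(t)g]\Big(\frac{\Lambda x}{2(1+t)}\Big).
\]
Since $\|(\mathcal E(t)-1)g\|_{L^2}\lesssim\Lambda^{-1}\|g\|_{L^2}$, we find
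\begin{equation}\label{test}
V(t)=\psi\mathcal E(t)+o(1)\quad\text{in }L^2 .
\end{equation}

\noindent{\bf Step 2: proof of (1).}
Let $R=1$ if $\kappa=n/2-1$, and $R=\Lambda^{1/2}$ otherwise. Put
\[
N=\Lambda/R,\qquad T_0=R^2/\Lambda\le1,\qquad a=t_\Lambda R^{-n/p}N^{-s},\qquad u_0(x)=aU_0(x/R).
\]
In either case $T_0\Lambda^{n/2}R^{-n(\alpha+1)/p}=N^\kappa$. By \eqref{packet} and (a), $\|u_0\|_{M^{p,q}_s}\to0$.

Suppose that (1) fails for some $\varepsilon$. Then for all large $\Lambda$ there is a solution $u\in C([0,\varepsilon];L^2)$ with datum $u_0$ and $\|u(t)\|_{M^{p,q}_s}\le1/\varepsilon$. In particular $|u|\lesssim1$. The function $U(t,x)=a^{-1}u(T_0t,Rx)$ satisfies
\begin{equation}\label{scaled}
U(t)=S(t)U_0\mp iT_0a^\alpha\int_0^tS(t-t')F(U(t'))\,dt',\qquad0\le t\le t_\Lambda .
\end{equation}
Since $aU$ and $aS(t)U_0$ are bounded, $|F(U)-F(S(t)U_0)|\lesssim a^{-\alpha}|U-S(t)U_0|$. Gronwall's inequality gives $\|U-S(t)U_0\|_{L^2}\lesssim t_\Lambda T_0a^\alpha$. Together with \eqref{free}, these bounds show that $F(U)=F(\chi Z)+o(1)$ in $L^2$. Pairing \eqref{scaled} with $V$ and using \eqref{corr} and \eqref{test}, we get
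\[
|\jb{U(t_\Lambda),V(t_\Lambda)}_{L^2}-\jb{U(0),V(0)}_{L^2}|\gtrsim t_\Lambda T_0a^\alpha .
\]
On the other hand,
\[
V(t,\cdot/R)=(4\pi i/\Lambda)^{n/2}R^ne^{i(1+t)T_0\Delta}\mathcal F^{-1}[\psi(2\cdot/N)].
\]
The functions $\Box_l\mathcal F^{-1}[\psi(2\cdot/N)]$ are bounded in $L^{p'}$ and vanish unless $|l|\sim N$. By duality,
\begin{equation}\label{dual}
|\jb{U(t),V(t)}_{L^2}|\lesssim a^{-1}\Lambda^{-n/2}N^{n/q'-s}\|u(T_0t)\|_{M^{p,q}_s}.
\end{equation}
Comparing the two bounds gives $t_\Lambda^{2+\alpha}N^{\kappa-n/q'-\alpha s}\lesssim1$. As $t_\Lambda\ge N^{-2\epsilon}$, this contradicts \eqref{eps}.

\noindent{\bf Step 3: proof of (2).}
Now $M^{p,q}_s\hookrightarrow L^2\cap L^\infty$. Let $\mathcal D_m$ be the set of data having a solution on $[0,1/m]$ with $\sup_t\|u(t)\|_{M^{p,q}_s}\le m$. Let $\widetilde F$ be a globally Lipschitz function which equals $F$ on a disc containing the range of every function of norm at most $2m$. The equation with $\widetilde F$ is globally well-posed in $L^2$, and the norm of $M^{p,q}_s$ is lower semicontinuous on $L^2$. Hence $\mathcal D_m$ is closed.

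Suppose that $\mathcal D_m$ contains the ball of radius $\varepsilon<1/(2m)$ about some $f$, and let $v$ be the solution with datum $f$. Take $u_0$ from (1), and let $u$ solve the equation with nonlinearity $\widetilde F$ and datum $u_0$. Put $v^y=v(\cdot,\cdot+y)$. By translation invariance, $f(\cdot+y)+u_0\in\mathcal D_m$. Let $w^y$ be the corresponding solution. We have
\[
|\widetilde F(u+v^y)-\widetilde F(u)-\widetilde F(v^y)|\lesssim\min\{|u|,|v^y|\},
\]
and the right side tends to $0$ in $L^1([0,1/m];L^2)$ as $|y|\to\infty$. By Gronwall's inequality, $w^y-v^y\to u$ in $C([0,1/m];L^2)$. So $\|u(t)\|_{M^{p,q}_s}\le2m$, and $u$ solves \eqref{NLS}, contrary to (1). Thus every $\mathcal D_m$ is nowhere dense, and Baire's theorem completes the proof.
\end{proof}

\begin{remark}\label{static}
In Step 1 we may instead choose the $w_\nu^\pm$ so that $|\jb{F(U_0),V(0)}_{L^2}|\gtrsim1$. With $R=q=1$, the argument for \eqref{dual} then gives $\|F(u_0)\|_{M^{p,1}_s}\gtrsim t_\Lambda^{1+\alpha}N^{n/2-\alpha s}$. Taking $\epsilon$ small, we see that \eqref{comp} fails if $\alpha\notin2\N$ and $0\le\alpha s<n/2$.
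\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec5}

In view of Theorem \ref{ill}, only the positive assertions remain. They will follow from an estimate for the linearized equation.

\begin{proposition}\label{linearized}
Let $n,p,\alpha,s$ be any parameters for which Theorem \ref{main} asserts well-posedness, and let $H$ be as in Section \ref{sec3}. There is $\delta>0$ such that for all $K\ge2$ and $0<T\le1$,
\[
\|H(u)w\|_Y+\|H(u)\bar w\|_Y\lesssim\|w\|_{X_0}\|u\|_{X_s}^{\alpha-1}\sum_l\big(TK^n+\min\{1,\jb l/K\}^\delta\big)\jb l^s\|u_l^*\|_{L^p}.
\]
\end{proposition}

The gain from dispersion is contained in the following lemma. Its proof is a variant of C\'ordoba's argument for intersecting tubes \cite{Co}. Put $E(M)=1$ if $n=1$, $E(M)=M^{-1}\log2M$ if $n=2$, and $E(M)=M^{-1}$ if $n\ge3$.

\begin{lemma}\label{tubes}
Let $1\le r\le2$, $c\in\Z^n$, $f\ge0$ and $\|f\|_{L^r}\le1$. Let $\Omega(t,y)$ be a convex combination of functions $g(y-2lt)$ with $g\ge0$, $\|g\|_{W^1}\le1$ and $|l-c|\ge L$. Let $V(t,y)=\|\psi_l(y-2lt)\|_{L^{r'}(\mu)}$, where $\mu$ is $M$-spread, $\psi_l\ge0$ and $\|\psi_l\|_{L^{r'}}\le1$. Then
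\[
\iint f(y-2ct)\,\Omega^{1/r}V\lesssim L^{-1/r}E(M)^{1/r'}.
\]
If $n=2$, we also have $\iint f(y-2ct)\,\Omega V\lesssim L^{-1/r}M^{-1/r'}$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{tubes}]
Replacing $y$ by $y+2ct$, we may assume $c=0$. For $g\ge0$ with $\|g\|_{W^1}\le1$, we have
\begin{equation}\label{rays}
\int_0^1g(z-2lt)\,dt\lesssim\frac1{\jb l},\qquad
\int_0^1\!\!\int_0^1g(z+2l't'-2lt)\,dt\,dt'\lesssim\frac1{\jb l\jb{\operatorname{dist}(l',\R l)}}.
\end{equation}
It suffices to check these for the indicator of a unit cube. The first is then clear. For the second, note that the line $z+2l't'+\R l$ meets the cube only for a set of $t'\in[0,1]$ of length $O(\jb{\operatorname{dist}(l',\R l)}^{-1})$.

In particular $A(y)=\int_0^T\Omega\,dt\lesssim1/L$, which settles the case $r=1$. For $r>1$, apply H\"older's inequality in $t$ and then in $y$. The $r'$th power of the first integral in the lemma is at most
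\[
\iint A^{r'/r}V^{r'}\lesssim L^{1-r'/r}\sum_{l'}\mu(l')\int\psi_{l'}(z)^{r'}\int_0^TA(z+2l't')\,dt'\,dz
\lesssim L^{-r'/r}\sup_{l\ne0}\sum_{l'}\frac{\mu(l')}{\jb{\operatorname{dist}(l',\R l)}}.
\]
The weight $\mu$ is dominated by a superposition, of mass $O(1)$, of uniform distributions on cubes of side $M$. Hence the last sum is $O(E(M))$. In the same way, the $r'$th power of the second integral is at most
\[
\iint A^{r'/r}\Omega V^{r'}\lesssim L^{-r'/r}\sup_l\sum_{l'}\frac{\mu(l')}{\jb{l-l'}}\lesssim L^{-r'/r}M^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{linearized}]
\noindent{\bf Step 1: the parameters.}
The right side increases with $s$, so we may lower $s$. We take $s=\max\{0,\kappa/\alpha\}$ when Theorem \ref{main} asserts well-posedness for this value, and a slightly larger $s$ otherwise. Put $b=(\alpha+1)/2$. Let $\epsilon>0$ be small, except that $\epsilon=0$ in case (iii), and define $r,m,\tau$ by
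\[
\begin{array}{c|cccc}
 &\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}\\\hline
r&p&2&p/(\alpha+1)&2\\
m&\alpha-\epsilon&b-\epsilon&\alpha&b-\epsilon\\
\tau&1/p&1/2&0&2m/p-1/2
\end{array}
\]
Then $r\le p$, $m\ge1$ and
\begin{equation}\label{window}
0<s+\tau/m<1 .
\end{equation}
Indeed, for $n\ge3$ the upper bound follows from $\alpha>n/2-1/p'$ in case (i) and from $\alpha\ge n/2$ in case (ii). For $n\le2$ in these cases, $s$ is zero or small. In case (iii), $0<s<1$. In case (iv), $0<\tau<1/2$, $\kappa/\alpha\le1/3$ and $b\ge2$. We choose $\delta>0$ with $2\delta\le\min\{s+\tau/m,\,1-s-\tau/m\}$.

\noindent{\bf Step 2: localization.}
Take $\chi$ as in Lemma \ref{linear}(3), and a real $\widetilde\chi\in C_0^\infty((-2,2)^n)$ equal to $1$ on its support. Let $U_{t,y}$ be the $2\pi$-periodic extension of $\widetilde\chi(\cdot-y)u(t)$. By Lemma \ref{linear}(2),
\[
|\widehat{U_{t,y}}(l)|\le\jb l^{-s}\rho_l\phi_l(y-2lt),\qquad\|\phi_l\|_{W^p}=1,\qquad0<\rho_l\lesssim\jb l^s\sum_k\jb{k-l}^{-n-2}\|u_k^*\|_{L^p}.
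\]
By homogeneity we may assume $\sum\rho_l=1$. We have
\[
V_\chi[H(u)w](y,l)=\sum_kV_\chi w(y,k)\widehat{H(U_{t,y})}(l-k),
\]
and for $\bar w$ the same formula holds with $\overline{V_\chi w(y,k)}$ and $l+k$. Apply Lemma \ref{linear}(2) to $w$, and then Lemma \ref{linear}(3). Since $s+\delta\le1$, it is enough to show that
\begin{equation}\label{goal}
\iint h(y-2kt)\sum_l|\widehat{H(U_{t,y})}(l\mp k)|\,\psi_l(y-2lt)\lesssim TK^n+\sum_l\rho_l\min\{1,\jb l/K\}^\delta
\end{equation}
uniformly in $k\in\Z^n$, in $h\ge0$ with $\|h\|_{W^p}\le1$, and in the families $\psi_l$.

For any admissible center $c$, Proposition \ref{torus} bounds the inner sum by
\begin{equation}\label{pointwise}
C\sum_MM^{\gamma-s\alpha}\omega_M^{\alpha-\epsilon}V_M,\qquad V_M(t,y)=\|\psi_l(y-2lt)\|_{L^{r'}(\mu_M)}.
\end{equation}
Here $\nu,\Psi_L,\omega_M$ are now functions of $(t,y)$, while the $M$-spread weights $\mu_M$, which we have translated by $\pm k$, are independent of $(t,y)$. Since $r\le p$, for each $t$ we have
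\begin{equation}\label{sizes}
\nu,\Psi_L\le1,\qquad\|\nu\|_{L^p},\|\Psi_L\|_{L^p}\le1,\qquad\|V_M\|_{L^{r'}}\lesssim1 .
\end{equation}
Moreover, if $p<\infty$, then $\Psi_L^p\le\Omega_L\le1$, where $\Omega_L$ is the $\rho$-average of $\phi_l(y-2lt)^p$ over $A_L$. This function is of the type considered in Lemma \ref{tubes}.

\noindent{\bf Step 3: the center.}
We reduce \eqref{goal} to the same bound for $\sum_MI_M$, where
\[
I_M=M^{\gamma-s\alpha}\iint G\,\omega_M^mV_M .
\]
We take $c=k$ in case (i) and $c=0$ in case (iii), with $G=h(y-2kt)$ in both.

In cases (ii) and (iv) we average over centers, favouring the waves which are large at $(t,y)$. Put
\[
S^b=h(y-2kt)^b+\sum_l\rho_l\phi_l(y-2lt)^b .
\]
Since $b\ge2=r$, both $h(y-2kt)$ and $\nu$ are at most $S$. Hence $h(y-2kt)\omega_M^{\alpha-\epsilon}\le S^b\omega_M^m$ for every center. Where $S>0$, take the convex combination of the bounds \eqref{pointwise} in which the center $k$ has coefficient $h(y-2kt)^b/S^b$ and each center $l$ has coefficient $\rho_l\phi_l(y-2lt)^b/S^b$. As $1+\sum\rho_l=2$, it then suffices to bound $\sum_MI_M$ for an arbitrary fixed center $c$, with $G=\phi(y-2ct)^b$, $\phi\ge0$ and $\|\phi\|_{W^p}\le1$.

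\noindent{\bf Step 4: the estimate of $I_M$.}
In every case \eqref{sizes} and H\"older's inequality give $\|G\nu^m\|_{L^r}\lesssim1$ for each $t$. In (ii) and (iv) this uses $b+m\ge p/2$. Thus $I_M\lesssim TM^n$ and $\sum_{M<K}I_M\lesssim TK^n$. For the other terms we claim that
\begin{equation}\label{LM}
M^{\gamma-s\alpha}\iint G\,\Psi_L^mV_M\lesssim(M/L)^\tau .
\end{equation}

In case (iii) we have $\gamma=\kappa=s\alpha$, and the claim follows from \eqref{sizes} and H\"older's inequality.

In cases (i) and (ii) we have $\gamma=n/2$, $\tau=1/r$ and $G\Psi_L^m\le f(y-2ct)\Omega_L^{1/r}$. Here $f=h$ in case (i), and $f=\phi^{p/2}$ in case (ii), where $b\ge m\ge p/2$. By Lemma \ref{tubes}, we only need $M^{n/2-s\alpha}E(M)^{1/r'}\lesssim M^{1/r}$. This holds for $n=1$ because $r\le2$, for $n\ge3$ because $s\alpha=n/2-1$, and for $n=2$ if $s>0$. If $(n,s)=(2,0)$, then $m\ge p$, so $\Psi_L^m\le\Omega_L$ and the second estimate of Lemma \ref{tubes} applies.

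In case (iv), let $\Pi=\phi(y-2ct)^{p/2}\Omega_L^{1/2}$, so that $G\Psi_L^m\le\Pi^{\tau+1/2}$. The Cauchy--Schwarz inequality gives $\iint\Pi^{1/2}V_M\lesssim1$. Hence, by H\"older's inequality and Lemma \ref{tubes},
\[
\iint G\,\Psi_L^mV_M\le\Big(\iint\Pi V_M\Big)^{2\tau}\Big(\iint\Pi^{1/2}V_M\Big)^{1-2\tau}\lesssim\Big(\frac ML\Big)^\tau M^{-n\tau}\log2M .
\]
As $\epsilon\to0$ we have $n/2-n\tau\to\kappa<s\alpha$. This proves \eqref{LM}.

For $M\ge2$, Minkowski's inequality in $L^m(GV_M\,dt\,dy)$, together with \eqref{LM} and the choice of $\delta$, gives
\[
I_M^{1/m}\lesssim\sum_L\theta(L/M)(M/L)^{\tau/m}\rho(A_L)\le\sum_L\min\{L/M,M/L\}^\delta\rho(A_L).
\]
The last sum is at most $1$ and $m\ge1$, so it also bounds $I_M$ up to a constant. Therefore
\[
\sum_{M\ge K}I_M\lesssim\sum_L\min\{1,L/K\}^\delta\rho(A_L).
\]
Since $L\le|l|$ on $A_L$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
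Proposition \ref{linearized} has no weight on $w$, and we recover the regularity from translation invariance. Write $\nabla_yf=f(\cdot+y)-f$. Given $u_0\in M^{p,1}_s$, let $\mathcal B$ be the set of all $u\in X_0$ such that
\[
\|u\|_{X_0}\le2C_0\|u_0\|_{M^{p,1}_0},\qquad\|\nabla_yu\|_{X_0}\le2C_0\|\nabla_yu_0\|_{M^{p,1}_0}\quad(y\in\R^n).
\]
This set is closed, convex and translation invariant, and it contains $e^{it\Delta}u_0$.

Take a Schwartz function $\zeta$ with $\int\zeta=1$ and $\widehat\zeta$ supported in $\{|\xi|\le1/2\}$. For large $N$ and $\jb l\ge N$ we have $\Box_lu=-\int N^n\zeta(Ny)\Box_l\nabla_yu\,dy$. Moreover, $\|\nabla_y\Box_lu_0\|_{L^p}\lesssim\min\{1,|y|\jb l\}\|\Box_lu_0\|_{L^p}$. Hence every $u\in\mathcal B$ satisfies
\[
\sum_{\jb l\ge N}\|u_l^*\|_{L^p}\lesssim\sum_l\min\{1,\jb l/N\}\|\Box_lu_0\|_{L^p}.
\]
For bounded $N$, this follows from the first condition defining $\mathcal B$. Summing over dyadic scales if $s>0$, we get
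\begin{equation}\label{tail}
\sum_{\jb l\ge N}\jb l^s\|u_l^*\|_{L^p}\lesssim R_N(u_0):=\sum_l\min\{1,\jb l/N\}^{1-s}\jb l^s\|\Box_lu_0\|_{L^p}.
\end{equation}
Here $R_N(u_0)\le R_1(u_0)=\|u_0\|_{M^{p,1}_s}$, and $R_N(u_0)\to0$ as $N\to\infty$. In particular $\mathcal B\subset X_s$.

The functions $\partial_zF$ and $\partial_{\bar z}F$ are admissible choices of $H$. By the fundamental theorem of calculus, Proposition \ref{linearized} and \eqref{tail}, all $u,v\in\mathcal B$ satisfy
\begin{equation}\label{contr}
\|F(u)-F(v)\|_Y\le CR_1^{\alpha-1}\Big(\big(TK^n+(N/K)^\delta\big)R_1+R_N\Big)\|u-v\|_{X_0}.
\end{equation}
Choose $N$ large, then $K$ large, and then $T$ small, so that the coefficient is less than $1/(2C_0)$. Apply \eqref{contr} with $v=0$ and with $v=u(\cdot,\cdot+y)$. By Lemma \ref{linear}(1), the map
\[
u\mapsto e^{it\Delta}u_0\mp i\int_0^te^{i(t-t')\Delta}F(u(t'))\,dt'
\]
sends $\mathcal B$ into itself. By \eqref{contr} again, it is a contraction in $X_0$. Its fixed point is a solution in $X_s\subset C([0,T];M^{p,1}_s)$. The Picard iterates are uniformly bounded, so they also converge in $C([0,T];L^2)$ if $u_0\in L^2$.

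The same $N,K,T$ serve for all data in a small neighbourhood of $u_0$, and the argument for \eqref{contr} shows that the solution map is Lipschitz there from $M^{p,1}_0$ to $X_0$. Along a convergent sequence of data in $M^{p,1}_s$, the tails \eqref{tail} are uniformly small. This gives continuity into $X_s$.

Finally, any two solutions in $X_s$ have tails which tend to zero, uniformly on subintervals. So the contraction estimate holds for this pair on all sufficiently short subintervals, and solutions in $X_s$ are unique.
\end{proof}

\appendix
\section{Linear estimates along rays}

\begin{proof}[\bf Proof of Lemma \ref{linear}]
Let $\Theta(x)=\jb x^{-n-1}$. Take a real $\widetilde\varphi\in C_0^\infty$ equal to $1$ on the support of $\varphi$, and put $\widetilde\Box_k=\widetilde\varphi(D-k)$. For $|t|\le1$, the kernel of $e^{it\Delta}\widetilde\Box_k$ has modulus $|e^{it\Delta}\mathcal F^{-1}\widetilde\varphi|(x-2kt)\lesssim\Theta(x-2kt)$. Young's inequality gives (1).

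Integration by parts in the frequency variable shows that
\[
|\Box_k[e^{il\cdot}\chi(\cdot-y)](x)|+|\widetilde\Box_k[e^{il\cdot}\chi(\cdot-y)](x)|\lesssim\jb{k-l}^{-2n-3}\Theta(x-y).
\]
Also $\Theta(x+2(k-l)t)\lesssim\jb{k-l}^{n+1}\Theta(x)$ for $|t|\le1$. Writing $u=\sum_k\widetilde\Box_k\Box_ku$, we obtain (2) with
\[
g_l=C\sum_k\jb{k-l}^{-n-2}\,\Theta*u_k^*,
\]
because convolution with $\Theta$ maps $L^p$ into $W^p$.

For (3), expand $\chi(\cdot-y)G(t)$ in a Fourier series on $y+[-\pi,\pi]^n$, multiply by $\chi(\cdot-y)$ and integrate in $y$. In the sense of distributions,
\[
G(t,x)=(2\pi)^{-n}\sum_l\int V_\chi[G(t)](y,l)\,e^{il\cdot x}\chi(x-y)\,dy .
\]
The two kernel bounds now give
\[
\|G\|_Y\lesssim\sum_l\Big\|\Theta*\int_0^T|V_\chi[G(t)](\cdot+2lt,l)|\,dt\Big\|_{L^p}.
\]
Test each term against nonnegative functions in the unit ball of $L^{p'}$. Since convolution with $\Theta$ maps $L^{p'}$ into $L^{p'}\cap L^\infty$, (3) follows.
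\end{proof}

\end{document}
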